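# Shannon Capacity of Downlink Poisson Cellular Networks with Non-Adaptive Signaling: Gaussian Inputs Are Optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The average rate $\mathbb E\{\ln(1+\mathrm{SINR})\}$ of a Poisson cellular network is the rate of one particular scheme, in which every Base Station (BS) sends Gaussian symbols and interference is treated as noise. In finite interference networks, other signals are known to do better. In this paper, we prove that this does not happen in the Poisson downlink. Let all BSs use a common input law of arbitrary blocklength, and let the receiver know all the channels and all the codebooks. Then the average mutual information is at most the classical average rate, and at finite Signal-to-Noise-Ratio (SNR) only the white Gaussian input attains it. The classical formula is therefore the exact Shannon capacity when BSs adapt their rate but not their waveform statistics, and also in the high-mobility model without feedback. The result holds for every path-loss exponent, density and SNR. It covers nearest-BS association under a log-concavity condition met by Rayleigh, Rice and Nakagami-$m$ fading ($m\ge1$), and multi-tier networks with arbitrary shadowing under strongest-BS association. The proof combines the monotonicity of entropy along the central limit theorem with an explicit Green function for the thinning of a Poisson process.

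## I. Introduction

Stochastic geometry has made the average rate of a cellular network computable. When the BSs form a Poisson Point Process (PPP), Andrews, Baccelli and Ganti [1] reduced it to explicit integrals. Di Renzo, Guidotti and Corazza [2] then obtained a compact expression for general fading and many tiers. These formulas saturate as the power or the density grows, and [2] concludes that better ways of handling interference are called for. This raises a basic question: is the computed rate a limit of the network, or only of the signals assumed in the computation?

### A. Gaussian Signaling in Interference Networks

For a given power, a Gaussian waveform is both the best signal and the worst noise. In a network, every waveform plays both roles, so there is no general reason for it to be optimal.

Gaussian inputs with interference treated as noise achieve the sum capacity of the two-user channel when the interference is weak enough [3]–[5]. Outside this regime, they are outperformed by small non-Gaussian perturbations [6] and by discrete constellations [7]. Improper signals help with three users [8]. Even within the Han–Kobayashi scheme, a counterexample to Gaussian optimality has recently been reported [9].

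A Poisson downlink is far from the weak regime. It has infinitely many interferers, and at the cell edge the strongest of them is as strong as the useful signal.

### B. Optimality of the Average Rate: State of the Art and Paper Contribution

Work on Poisson networks has usually fixed the interfering signals. In [10], the input of the probe link is optimized against a given interference field. In [11], Gaussian inputs are justified by first modeling the interference as Gaussian. In [12], the decoder is optimized for Gaussian point-to-point codes. To the best of our knowledge, the input law of the whole network has not been optimized before.

We solve this problem exactly. For every blocklength, the white Gaussian input is the unique maximizer of the average mutual information (Theorem 1). This turns the formulas of [1] and [2] into capacity theorems (Theorems 2 and 3). No assumption is made on the strength of the interference.

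The proof shows that, on average, the received signal becomes *more* Gaussian when the serving BS is removed. No such statement holds for fixed gains, since more even weights need not give a sum more entropy [13]. We use three known ingredients:

- the entropy inequality of Artstein, Ball, Barthe and Naor [14], in the vector form of [15], [16];
- the exponential tilting of stable jumps, familiar from Poisson–Dirichlet laws [17], whose link with cellular networks is pointed out in [18];
- Rost's idea of ordering two initial laws of a Markov process by their occupation measures [19].

The new step is to apply the last idea to the thinning of the received powers, for which the occupation measures can be compared explicitly.

### C. Paper Organization

Section II gives the model. Sections III and IV state the results for single-tier and multi-tier networks. Section V concludes. The longer proofs are in the appendices.

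## II. System Model and Problem Statement

*Notation*: $h(\cdot)$ is differential entropy and $I(\cdot\,;\cdot)$ is mutual information. Rates are in nats per complex symbol. $\mathcal{CN}(0,I_n)$ is the white proper Gaussian law on $\mathbb C^n$. $\Gamma(\cdot)$ is the gamma function. The path-loss exponent is $\alpha>2$, and $\delta=2/\alpha\in(0,1)$. A log-concave function may take the value zero.

### A. Cellular Network Model

The BSs form a homogeneous planar PPP of density $\lambda$. Their distances from the typical Mobile Terminal (MT) are $d_1<d_2<\cdots$, and BS 1 is the serving one. Over a block of $n$ symbols, the MT receives

$$Y=\sum_{b\ge1}\sqrt{Pg_bd_b^{-\alpha}}\;e^{j\theta_b}X_b+\sigma_NZ,\qquad Z\sim\mathcal{CN}(0,I_n).\tag{1}$$

The gains $g_b>0$ are independent and identically distributed (i.i.d.) with unit mean. The phases $\theta_b$ are i.i.d. uniform. Positions, gains, phases and noise are independent. The *state* $\Omega=\{(d_b,g_b,\theta_b)\}$ is constant over the block and known to the MT. We write $\mathrm{SNR}=P/\sigma_N^2$.

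The classical average rate is

$$\mathcal R=\mathbb E\left\{\ln\left(1+\frac{Pg_1d_1^{-\alpha}}{\sigma_N^2+\sum_{b\ge2}Pg_bd_b^{-\alpha}}\right)\right\}.\tag{2}$$

Let $\mathcal M(z)=\mathbb E\{e^{-zg}\}$ and $\mathcal Z(z)=1+\int_1^\infty[1-\mathcal M(zx^{-\alpha/2})]\,dx$. After a change of variables, [2, Theorem 1] reads

$$\mathcal R=\int_0^\infty\frac{1-\mathcal M(z)}{z}\int_0^\infty\exp\left\{-t\mathcal Z(z)-\frac{z}{\mathrm{SNR}}\Big(\frac t{\pi\lambda}\Big)^{\alpha/2}\right\}dt\,dz.\tag{3}$$

We use one assumption on the fading.

**Condition (LC).** The function $f(x)=\mathbb E\{g^\delta\mathbf 1(g>x)\}/\mathbb E\{g^\delta\}$ is log-concave on $[0,\infty)$.

### B. Non-Adaptive Signaling

A *signaling* of blocklength $n$ is a random pair $(X,U)$ with $X\in\mathbb C^n$ and $\mathbb E\|X\|^2\le n$. The variable $U$ is public information taking values in a standard Borel space, such as a codebook, a hopping pattern or a power level.

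The BSs use i.i.d. copies $(X_b,U_b)$, independent of $\Omega$ and $Z$. The MT knows $\mathbf U=(U_b)_{b\ge1}$. Given the distances and gains, the terms of (1) are independent and centered with summable variances, so the series converges.

### C. Problem Statement

We wish to maximize

$$\mathcal I(X,U)=\frac1n\,I(X_1;Y\mid\Omega,\mathbf U)\tag{4}$$

over all $n$ and all signalings. The white Gaussian input gives $\mathcal I=\mathcal R$. Since $n$ is arbitrary and $U$ may contain the codebook, (4) also accounts for receivers that decode all or part of the interference.

## III. Single-Tier Cellular Networks

**Theorem 1.** Let $\alpha>2$, $\lambda>0$ and $0<\mathrm{SNR}<\infty$, and assume (LC). For every blocklength $n$ and every signaling,

$$\mathcal I(X,U)\le\mathcal R.\tag{5}$$

Equality holds if and only if $X\sim\mathcal{CN}(0,I_n)$ and $X$ is independent of $U$.

*Proof*: See Appendix A. □

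**Remark 1.** The signalings of Section II-B include:

- discrete constellations and improper Gaussian inputs;
- lattice codes and superposition codes with fixed layers;
- random muting and random power control;
- random frequency reuse, with or without power boosting.

None of them improves on (3), alone or in combination, whatever the decoder. The optimality of universal frequency reuse, observed in [1] and [2] for Gaussian signals, is a special case.

### A. Fading Distributions

**Proposition 1.** Condition (LC) holds without fading, for Rayleigh and Rice fading, and for Nakagami-$m$ fading with $m\ge1-\delta$.

*Proof*: Without fading, $f$ is the indicator of $[0,1)$. If $g$ has a density $p$ and $x^\delta p(x)$ is log-concave, then so is its tail integral, by Prékopa's theorem. For Nakagami-$m$ fading, $x^\delta p(x)\propto x^{m-1+\delta}e^{-mx}$. For Rice fading, $p(x)\propto e^{-ax}I_0(2\sqrt{bx})$ with $a,b>0$. The Bessel factor is log-concave, because $I_0(2\sqrt x)=\prod_i(1+x/z_i)$ with all $z_i>0$. □

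### B. Shannon Capacity

We consider two operational settings.

*(a) Rate adaptation.* The BSs emit a signaling as in Section II-B. The serving BS may share a private key $K$ with its MT. It conveys a message $W$ which, given $(\Omega,\mathbf U,K)$, is uniform over $J=J(\Omega,\mathbf U)$ values. Given $(\Omega,\mathbf U)$, the triple $(W,K,X_1)$ is independent of the interfering waveforms and of the noise. The MT forms an estimate $\hat W$ from $(Y,\Omega,\mathbf U,K)$. The capacity $C_{\rm a}$ is the limit superior, as $n\to\infty$, of the largest goodput $n^{-1}\mathbb E\{\mathbf 1(\hat W=W)\ln J\}$.

This setting contains the link adaptation assumed in [1] and [2]. It also contains open-loop layered codes, where $W$ consists of the layers that the MT decodes.

*(b) High mobility.* A codeword occupies $L$ slots of $n$ symbols, with $n$ fixed. The states are i.i.d. across slots and unknown to the BSs. A code maps a uniform message and an independent public variable $U$ to $(X^{(1)},\dots,X^{(L)})$, with $\sum_l\mathbb E\|X^{(l)}\|^2\le nL$. In slot $l$, the serving BS sends $X^{(l)}$. Each interferer sends slot $l$ of an independent copy of the code, and the copies are new in every slot because they belong to different users. The MT knows all states and public variables. The capacity $C_{\rm b}$ is the supremum of the fixed rates achievable with vanishing error probability as $L\to\infty$.

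**Theorem 2.** Under the assumptions of Theorem 1, $C_{\rm a}=C_{\rm b}=\mathcal R$.

*Proof*: See Appendix E. □

### C. Interference-Limited Scenario

**Corollary 1.** Assume (LC) and $\sigma_N=0$. Then

$$\max_{n,\,(X,U)}\mathcal I(X,U)=\int_0^\infty\frac{1-\mathcal M(z)}{\mathcal Z(z)}\,\frac{dz}z.\tag{6}$$

*Proof*: Let $\sigma_N\downarrow0$ in (5). Mutual information is weakly lower semicontinuous, so Fatou's lemma bounds the noiseless value of $\mathcal I$ by the limit of (3), which is (6). The Gaussian input attains it. □

For $\alpha=4$ and Rayleigh fading, (6) equals about $1.49$ nats [1]. No non-adaptive signaling exceeds this value, at any power or density.

### D. Generalized Fading and Multiple Transmit Antennas

**Corollary 2.** Assume (LC). Let each $X_b$ in (1) be further multiplied, symbol by symbol, by a vector $H_b\in\mathbb C^n$ known to the MT. Suppose that the $H_b$ are i.i.d., independent of everything else, and have entries of unit mean square. Then every signaling has average mutual information at most $\mathcal R$, computed without the $H_b$.

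*Proof*: Apply Theorem 1 to the signaling $(\mathrm{diag}(H)X,(U,H))$. □

**Remark 2.** Take $g\equiv1$. For every fading law and every time variation within the codeword, no signaling then exceeds the rate of the unfaded network. For $\alpha=4$ and no noise, numerical integration of (6) gives about $1.60$ nats.

Corollary 2 also shows that independent unit-mean shadowing cannot increase (3) under (LC). Moreover, (3) is nondecreasing in the Nakagami parameter for $m\ge1-\delta$. Indeed, a gamma variable of smaller shape is the product of one of larger shape and an independent beta variable. Both trends appear in the numerical results of [2].

**Corollary 3.** Let each BS have $M$ antennas with i.i.d. Rayleigh fading and total power $P$. The maximum of (4) over all space-time signalings is (3) with Nakagami parameter $m=M$.

*Proof*: Write the channel vector as $\sqrt{Mg}\,\psi$. Here $g$ is a unit-mean gamma variable of shape $M$, and $\psi$ is an independent isotropic unit vector. Apply Theorem 1 to $(\sqrt M\,\psi^{\mathsf T}X,(U,\psi))$, which meets the power constraint. Independent Gaussian entries of equal power give equality. □

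## IV. Multi-Tier Cellular Networks

Consider $T$ independent tiers with a common exponent $\alpha$. Tier $t$ has density $\lambda_t$, power $P_t$, and i.i.d. shadowing distributed as $S_t>0$, with $\mathbb E\{S_t^\delta\}<\infty$. The MT attaches to the BS with the largest average received power $P_tS_td^{-\alpha}$. All links are further subject to i.i.d. fast fading $g$. Each tier may use its own signaling, and the MT knows the tier of every BS.

**Theorem 3.** Let $g$ satisfy (LC) and $\sigma_N>0$. The maximum average mutual information is (3), evaluated at

$$\lambda=\sum_{t=1}^T\lambda_tP_t^\delta\,\mathbb E\{S_t^\delta\},\qquad \mathrm{SNR}=1/\sigma_N^2 .$$

It is attained only if every tier uses the white Gaussian input at full power. It is also the capacity in both settings of Section III-B.

*Proof*: We use the propagation invariance of the PPP [20]. Give each BS the equivalent distance $(P_tS_t)^{-1/\alpha}d$. In tier $t$, these distances form a PPP with mean $\pi r^2\lambda_tP_t^\delta\mathbb E\{S_t^\delta\}$ on $[0,r]$. Their union is therefore the distance process of a planar PPP of density $\lambda$. The tier labels are i.i.d. and independent of the distances, and the smallest distance is the serving one. Include the tier label in $U$ and apply Theorems 1 and 2. □

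**Remark 3.** With $g\equiv1$, the variables $S_t$ may contain all the fading. Thus, if the MT attaches to the instantaneously strongest BS, the result holds for arbitrary tier-dependent fading laws. Theorem 3 also shows that splitting the spectrum among tiers, or muting a tier in some subframes, strictly reduces the average rate under this association rule.

## V. Conclusion

We have shown that the classical average rate of the Poisson downlink is an exact capacity under non-adaptive signaling, and that the white Gaussian input is the only optimal one at finite SNR. Any gain must come from outside this model, for example from cooperation or from waveforms that depend on the state. The latter include channel-dependent power control and public codebooks whose rate is adapted. We make no claim about such schemes.

Exact optimality remains open for nearest-BS association when (LC) fails, as with log-normal shadowing, and for fading that varies within a codeword. In these cases we prove only the upper bound of Corollary 2. Biased association and multiple receive antennas are not covered.

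## Appendix A: Proof of Theorem 1

*Step 1: Normalization.* The points $t_b=\pi\lambda d_b^2$ form a unit-rate PPP on $(0,\infty)$. Rescale $g$ so that $\mathbb E\{g^\delta\}=1/\Gamma(1-\delta)$, which preserves (LC). From now on, $f$ refers to the rescaled $g$. After dividing $Y$ by a constant, the received powers are $s_b=g_bt_b^{-1/\delta}$ and the noise variance is some $N\in(0,\infty)$. Put

$$\nu(ds)=\frac{\delta\,s^{-1-\delta}}{\Gamma(1-\delta)}\,ds,\qquad\text{so that}\qquad\int(1-e^{-us})\,\nu(ds)=u^\delta .$$

For $\varphi\ge0$, the substitution $s=gr^{-1/\delta}$ gives

$$\int_t^\infty\mathbb E\{\varphi(gr^{-1/\delta})\}\,dr=\int\varphi(s)f(t^{1/\delta}s)\,\nu(ds).$$

This has three consequences.

- The process $\Pi=\{s_b\}_{b\ge1}$ is a PPP of intensity $\nu$.
- Given $t_1=t$, the process $\Pi'=\{s_b\}_{b\ge2}$ is a PPP of intensity $f(t^{1/\delta}s)\nu(ds)$. The variable $t_1$ is unit exponential.
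- We have $\int[1-f(t^{1/\delta}s)]\,\nu(ds)=t$.

Replace $(X,U)$ by $(e^{j\theta}X,(U,\theta))$, and then subtract $\mathbb E\{X\mid U\}$ from $X$. This only removes a known term from $Y$, and it does not increase the power. We may therefore drop the phases and assume $\mathbb E\{X\mid U\}=0$.

*Step 2: Entropy deficit.* A *configuration* is a countable multiset $\xi=\{s_i\}\subset(0,\infty)$ with $V(\xi)=\sum_is_i<\infty$. Define

$$Y(\xi,N)=\sum_i\sqrt{s_i}\,X_i+\sqrt N\,Z,\qquad D(\xi,N)=\ln\big[\pi e\,(V(\xi)+N)\big]-\frac1n\,h\big(Y(\xi,N)\mid\mathbf U\big).$$

The Gaussian law maximizes entropy and adding an independent term cannot decrease it, so $0\le D\le\ln(1+V/N)$. The variable $V(\Pi)$ is positive stable, so $D(\Pi,N)$ and $D(\Pi',N)$ are integrable. Writing (4) as a difference of two entropies gives

$$\mathcal I=\mathcal R-\big[\mathbb E\,D(\Pi,N)-\mathbb E\,D(\Pi',N)\big].\tag{7}$$

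Let

$$\mu_0=\mathbb E\left\{\frac{V(\Pi)}{V(\Pi)+N}\right\},\qquad\mu_1=\mathbb E\left\{\frac{V(\Pi')}{V(\Pi')+N}\right\}<\mu_0 .$$

The core of the paper is the following inequality, proved in Appendices B–D.

**Proposition 2.** Under (LC), $\ \mathbb E\,D(\Pi',N)\le(\mu_1/\mu_0)\,\mathbb E\,D(\Pi,N)$.

Together with (7), it yields a quantitative form of (5):

$$\mathcal R-\mathcal I\ge\Big(1-\frac{\mu_1}{\mu_0}\Big)\,\mathbb E\,D(\Pi,N)\ge0.\tag{8}$$

*Step 3: Equality.* If $\mathcal I=\mathcal R$, then (8) gives $D(\xi,N)=0$ for some infinite configuration $\xi$. Hence, given $\mathbf U$, the vector $Y(\xi,N)$ is almost surely $\mathcal{CN}(0,(V+N)I_n)$. In particular, the centering in Step 1 removed no power.

By Cramér's decomposition theorem, $X$ given $U$ is a centered Gaussian vector of $\mathbb R^{2n}$, with some covariance $\Sigma(U)$. Moreover, $\sum_is_i\Sigma(U_i)=\frac V2I_{2n}$ almost surely. A sum of independent terms is constant only if each term is constant, so $\Sigma(U)=\frac12I_{2n}$. Thus $X$ is $\mathcal{CN}(0,I_n)$ and independent of $U$. This property is unaffected by the phase rotation of Step 1. The converse is immediate. □

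## Appendix B: Entropy under Thinning

We use two known facts.

**(F1)** [14]–[16]; see [16, Theorem 1] for general dimension. Let $\ell\ge2$, and let $Y_1,\dots,Y_\ell$ be independent vectors in $\mathbb C^n$ with finite variances and entropies. Then

$$e^{h(\sum_iY_i)/n}\ge\frac1{\ell-1}\sum_{i=1}^\ell e^{h(\sum_{i'\ne i}Y_{i'})/n}.$$

**(F2)** Let $A$ and $B$ be independent given $\mathbf U$. Suppose that $A$ has finite variance and contains an independent $\mathcal{CN}(0,aI_n)$ summand, and that $\mathbb E\|B\|^2\le nr$. Then

$$0\le h(A+B\mid\mathbf U)-h(A\mid\mathbf U)\le n\ln(1+r/a).$$

Indeed, the difference equals $I(B;A+B\mid\mathbf U)$, and data processing bounds it by the capacity of a Gaussian channel.

*Smoothing.* For $0<\eta<1$, replace $X$ by $\sqrt{1-\eta}\,X+\sqrt\eta\,Z'$, with $Z'\sim\mathcal{CN}(0,I_n)$ independent. The new output has the law of $\sqrt{1-\eta}\;Y(\xi,N_\eta)$, where $N_\eta=(N+\eta V)/(1-\eta)$. By (F2), $D$ changes by at most

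$$2\ln\frac1{1-\eta}+\ln\Big(1+\frac{\eta V}N\Big).$$

This tends to zero in mean as $\eta\to0$, for both $\Pi$ and $\Pi'$. The constants $\mu_0,\mu_1$ do not depend on the signaling. It therefore suffices to prove Proposition 2 for smoothed inputs, and we fix such an input from now on.

Define

$$F(\xi,N)=(V(\xi)+N)\,D(\xi,N).$$

Let $\xi^{(q)}$ be obtained from $\xi$ by keeping each point independently with probability $q$.

**Lemma 1.** We have $0\le F(\xi,N)\le V(\xi)\ln(1/\eta)$. Moreover, for $q=1-1/\ell$ with an integer $\ell\ge2$,

$$\Delta_q(\xi):=q^{1/\delta-1}\,\mathbb E\,F\big(q^{-1/\delta}\xi^{(q)},N\big)-F(\xi,N)\ge0.\tag{9}$$

*Proof*: The output contains a Gaussian summand of variance $\eta V+N$. Hence

$$F\le(V+N)\ln\frac{V+N}{\eta V+N}\le V\ln\frac1\eta,$$

where the last step is the log-sum inequality.

Split $\xi$ into groups $\xi_1,\dots,\xi_\ell$, and write $N=\sum_iN_i$ with $N_i>0$. Put $v=V(\xi)+N$ and $v_i=V(\xi_i)+N_i$. The weights $a_i=(v-v_i)/((\ell-1)v)$ sum to one. Conditionally on $\mathbf U$, apply (F1) to independent vectors $Y_i=Y(\xi_i,N_i)$, whose sum we call $Y$. Dividing by $v$ gives

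$$\frac{e^{h(Y)/n}}v\ge\sum_ia_i\,\frac{e^{h(Y-Y_i)/n}}{v-v_i}.$$

Take logarithms, use their concavity, and average over $\mathbf U$. The result is

$$F(\xi,N)\le\frac1{\ell-1}\sum_{i=1}^\ell F(\xi\setminus\xi_i,\,N-N_i).\tag{10}$$

We apply (10) twice. First take $\ell=2$ with one empty group. Since $F(\emptyset,\cdot)=0$, we find that $F$ is nonincreasing in $N$.

Next take $N_i=N/\ell$, and assign each point to a uniformly random group. Each $\xi\setminus\xi_i$ then has the law of $\xi^{(q)}$. Since $q^{1/\delta}<q$,

$$F(\xi,N)\le q^{-1}\,\mathbb E\,F(\xi^{(q)},qN)\le q^{-1}\,\mathbb E\,F(\xi^{(q)},q^{1/\delta}N).$$

Finally, $F(c\xi,cN)=cF(\xi,N)$ for every $c>0$. Taking $c=q^{-1/\delta}$ gives (9). □

## Appendix C: Comparison of Poisson Processes

The noise $N$ is now fixed, and we write $F(\xi)$ for $F(\xi,N)$. For $k:[0,\infty)\to[0,1]$, let $\mathbb E_k$ denote expectation for a PPP $\xi$ of intensity $k\nu$. Put

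$$\Lambda(k)=\int(1-k)\,d\nu,\qquad v(k)=\int s\,k(s)\,\nu(ds)=\mathbb E_kV.$$

If $\Lambda(k)<\infty$, then for every $\varphi\ge0$,

$$\mathbb E_k\,\varphi(\xi)=e^{\Lambda(k)}\,\mathbb E\Big\{\varphi(\Pi)\prod_{s\in\Pi}k(s)\Big\}.\tag{11}$$

To see this, keep each point $s$ of $\Pi$ with probability $k(s)$. The kept and removed points form independent PPPs [21], and no point is removed with probability $e^{-\Lambda(k)}$.

A *profile* is a nonincreasing log-concave function $k$ with $k(0)=k(0+)=1$ and $\Lambda(k)=1$. It decays at least exponentially, so $0<v(k)<\infty$. The function $k^0(s)=e^{-s}$ is a profile, and $v(k^0)=\delta$.

For $y>0$, put $k_y(s)=k(y^{1/\delta}s)$. By scaling,

$$\Lambda(k_y)=y,\qquad v(k_y)=y^{1-1/\delta}v(k).\tag{12}$$

Let $S_k$ be a random variable with law $s\,k(s)\,\nu(ds)/v(k)$. Define

$$A_k(y)=\frac{\mathbb E_{k_y}F}{v(k_y)} .$$

By Lemma 1, $0\le A_k\le\ln(1/\eta)$.

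**Lemma 2.** For every profile $k$, the variable $S_k$ is stochastically smaller than $S_{k^0}$.

*Proof*: The function $\phi(s)=\ln k(s)+s$ is concave with $\phi(0)=0$. Also, $\int(k-k^0)\,d\nu=0$. Hence, unless $k=k^0$, there is $s_0\in(0,\infty)$ with $k\ge k^0$ on $(0,s_0)$ and $k\le k^0$ on $(s_0,\infty)$. It follows that

$$v(k)-v(k^0)=\int(s-s_0)(k-k^0)\,d\nu\le0.$$

The ratio of the densities of $S_k$ and $S_{k^0}$ is $e^{\phi(s)}v(k^0)/v(k)$. It is log-concave and at least one at $s=0$. So it is at least one on an initial interval and below one afterwards, which gives the stochastic order. □

**Lemma 3.** For every profile $k$, $\ \lim_{y\to0}A_k(y)=D_*:=\ln(\pi e)-h(X\mid U)/n$.

*Proof*: Write $F=\sum_{s\in\xi}s\cdot(F/V)$. The Mecke formula [21, Theorem 4.1] gives

$$A_k(y)=\mathbb E\big\{(F/V)(\xi\cup\{S\})\big\},$$

where $\xi$ is a PPP of intensity $k_y\nu$ and $S=y^{-1/\delta}S_k$ is independent of $\xi$.

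Since $k_y\le1$, the variable $V(\xi)$ is stochastically smaller than $V(\Pi)$. Hence $r=(V(\xi)+N)/S$ tends to zero in probability as $y\to0$. With $B=Y(\xi,N)/\sqrt S$,

$$D(\xi\cup\{S\},N)=D_*+\ln(1+r)-\frac1n\big[h(X+B\mid\mathbf U)-h(X\mid U)\big].$$

By (F2), this differs from $D_*$ by at most $\ln(1+r/\eta)$. For the configuration $\xi\cup\{S\}$, we have $F/V=(1+N/V)D$ and $N/V\le r$. Since $F/V$ is bounded, the lemma follows. □

For a probability density $p$ on $(0,\infty)$, write $\bar p(y)=\int_y^\infty p$. Let $p_0$ be the probability density proportional to $\exp\{-y-Ny^{1/\delta}\}$.

**Lemma 4.** Let $k$ be a profile, and let $p$ be a probability density with $\bar p\ge\bar p_0$. Then

$$\int_0^\infty p(y)A_k(y)\,dy\le\int_0^\infty p_0(y)A_{k^0}(y)\,dy.\tag{13}$$

*Proof*: Let $q=1-1/\ell$. If $\xi$ has intensity $k_y\nu$, then $q^{-1/\delta}\xi^{(q)}$ has intensity $k_{qy}\nu$. Hence (9) and (12) give

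$$A_k(qy)-A_k(y)=\frac{\mathbb E_{k_y}\Delta_q}{v(k_y)}\ge0.\tag{14}$$

We evaluate the following quantity in two ways:

$$\mathcal J_q(k,p)=\int_0^\infty\bar p(y)\,\big[A_k(qy)-A_k(y)\big]\,\frac{dy}y .$$

*First evaluation.* The integrand is nonnegative. By Tonelli's theorem and Lemma 3,

$$\mathcal J_q(k,p)=\int_0^\infty p(z)\left[D_*\ln\frac1q-\int_{qz}^zA_k(y)\,\frac{dy}y\right]dz.$$

The function $A_k$ is bounded. Lebesgue's differentiation theorem and dominated convergence therefore give

$$\lim_{\ell\to\infty}\frac{\mathcal J_q(k,p)}{\ln(1/q)}=D_*-\int_0^\infty p(y)A_k(y)\,dy.\tag{15}$$

*Second evaluation.* By (14), (11) and (12),

$$\mathcal J_q(k,p)=\mathbb E\{\Delta_q(\Pi)\,G_{k,p}(\Pi)\},\qquad G_{k,p}(\xi)=\frac1{v(k)}\int_0^\infty e^y\,\bar p(y)\prod_{s\in\xi}k(y^{1/\delta}s)\;y^{1/\delta-2}\,dy.\tag{16}$$

This is the Green function mentioned in Section I. We claim that $G_{k,p}\ge G_{k^0,p_0}$ at every nonempty configuration.

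The function

$$w(y)=e^y\,\bar p_0(y)\ \propto\ \int_0^\infty\exp\{-z-N(y+z)^{1/\delta}\}\,dz$$

is nonincreasing. Log-concavity and $k(0)=1$ imply $k(a)k(b)\ge k(a+b)$. Hence, with $V=V(\xi)$,

$$\prod_{s\in\xi}k(y^{1/\delta}s)\ge k(y^{1/\delta}V),$$

and equality holds for $k=k^0$. Insert this bound and $\bar p\ge\bar p_0$ in (16), and substitute $s=y^{1/\delta}V$. Since $y^{1/\delta-2}dy=\delta V^{\delta-1}s^{-\delta}ds$, we obtain

$$\begin{aligned}G_{k,p}(\xi)&\ge\Gamma(1-\delta)\,V^{\delta-1}\;\mathbb E\,w\big((S_k/V)^\delta\big)\\&\ge\Gamma(1-\delta)\,V^{\delta-1}\;\mathbb E\,w\big((S_{k^0}/V)^\delta\big)=G_{k^0,p_0}(\xi).\end{aligned}$$

The second inequality is Lemma 2. This proves the claim.

Since $\Delta_q\ge0$, the claim gives $\mathcal J_q(k,p)\ge\mathcal J_q(k^0,p_0)$. The constant $D_*$ in (15) is the same for both profiles, so (13) follows. □

## Appendix D: Proof of Proposition 2

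We write both sides as mixtures of the functions $A_k$. We use

$$D=\frac F{V+N}=\int_0^\infty e^{-uN}e^{-uV}F\,du,$$

together with the following consequence of (11). If $\tilde k(s)=k(s)e^{-us}$, then

$$\mathbb E_k\{e^{-uV}F\}=e^{\Lambda(k)-\Lambda(\tilde k)}\,\mathbb E_{\tilde k}F.\tag{17}$$

*The full process.* Take $k\equiv1$ and $y=u^\delta$. Then $\tilde k=k^0_y$ and $v(k^0_y)\,du=dy$. Therefore

$$\mathbb E\,D(\Pi,N)=\int_0^\infty e^{-y-Ny^{1/\delta}}A_{k^0}(y)\,dy=\mu_0\int_0^\infty p_0(y)A_{k^0}(y)\,dy.\tag{18}$$

The constant is $\mu_0$ because the same computation holds with $F$ replaced by $V$, in which case $A_{k^0}\equiv1$.

*The interference process.* Condition on $t_1=t$, and take $k(s)=f(t^{1/\delta}s)$, for which $\Lambda(k)=t$. The factor $e^t$ in (17) cancels the density $e^{-t}$ of $t_1$. Thus

$$\mathbb E\,D(\Pi',N)=\int_0^\infty\!\!\int_0^\infty e^{-uN-\Lambda(\tilde k)}\;\mathbb E_{\tilde k}F\;dt\,du,\qquad\tilde k(s)=f(t^{1/\delta}s)\,e^{-us}.\tag{19}$$

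For $\tau>0$, define

$$c_\tau=\int\big[1-f(\tau^{1/\delta}s)e^{-s}\big]\,\nu(ds)\in[1,1+\tau],\qquad k^\tau(s)=f\big((\tau/c_\tau)^{1/\delta}s\big)\,\exp\{-c_\tau^{-1/\delta}s\}.$$

By scaling, $\Lambda(k^\tau)=1$. By (LC), $k^\tau$ is therefore a profile.

Change variables in (19) to $\tau=t/u^\delta$ and $y=c_\tau u^\delta$. Then $\tilde k=k^\tau_y$ and $\Lambda(\tilde k)=y$. Moreover,

$$dt\,du=\frac{y^{1/\delta}}{\delta\,c_\tau^{1+1/\delta}}\,dy\,d\tau,\qquad\mathbb E_{\tilde k}F=y^{1-1/\delta}\,v(k^\tau)\,A_{k^\tau}(y).$$

It follows that

$$\begin{aligned}\mathbb E\,D(\Pi',N)&=\int_0^\infty\frac{v(k^\tau)}{\delta\,c_\tau^{1+1/\delta}}\int_0^\infty y\,e^{-y-N(y/c_\tau)^{1/\delta}}A_{k^\tau}(y)\,dy\,d\tau\\&=\int_0^\infty\omega(\tau)\int_0^\infty p_\tau(y)A_{k^\tau}(y)\,dy\,d\tau.\end{aligned}\tag{20}$$

Here $p_\tau$ is the probability density proportional to $y\exp\{-y-N(y/c_\tau)^{1/\delta}\}$, and $\omega\ge0$ does not depend on $F$. Replacing $F$ by $V$ shows that $\int\omega=\mu_1$.

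Since $c_\tau\ge1$, the ratio

$$\frac{p_\tau(y)}{p_0(y)}\ \propto\ y\exp\big\{Ny^{1/\delta}(1-c_\tau^{-1/\delta})\big\}$$

is increasing in $y$. Hence $\bar p_\tau\ge\bar p_0$, and Lemma 4 applies to every inner integral in (20). With (18), we conclude that

$$\mathbb E\,D(\Pi',N)\le\mu_1\int_0^\infty p_0(y)A_{k^0}(y)\,dy=\frac{\mu_1}{\mu_0}\,\mathbb E\,D(\Pi,N).\qquad\square$$

## Appendix E: Proof of Theorem 2

*Rate adaptation.* Given $(\Omega,\mathbf U)$, the variables $(W,K)\to X_1\to Y$ form a Markov chain. Apply Fano's inequality conditionally and then average. By data processing and Theorem 1,

$$\mathbb E\{\mathbf 1(\hat W=W)\ln J\}\le\ln2+I(W;Y\mid K,\Omega,\mathbf U)\le\ln2+n\,\mathcal I\le\ln2+n\mathcal R.$$

Hence $C_{\rm a}\le\mathcal R$.

For achievability, let every BS share with its own MT a private Gaussian random codebook. Its rate is $[\ln(1+\mathrm{SINR})-\varepsilon]^+$, where the SINR is that of this MT. The emitted waveforms are i.i.d. $\mathcal{CN}(0,I_n)$ whatever the rates, so they form a signaling with trivial $U$. Given $\Omega$, the typical MT sees white Gaussian noise, and its error probability tends to zero. Fatou's lemma gives $C_{\rm a}\ge\mathcal R-\varepsilon$.

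*High mobility.* Put $\rho_l=\mathbb E\|X^{(l)}\|^2/n$, so that $\sum_l\rho_l\le L$. Given the states and the public variables, the channel is memoryless across slots. The total mutual information is therefore at most the sum of the per-slot terms.

A slot with $\rho_l=0$ contributes nothing. Otherwise, Theorem 1 applies to the signaling $(X^{(l)}/\sqrt{\rho_l},U)$, and it bounds the contribution of slot $l$ by $n\,\mathcal R(\rho_l\,\mathrm{SNR})$.

For fixed $a,b,c>0$, the function $\rho\mapsto\ln(1+\rho a/(\rho b+c))$ is increasing and concave. By (2), so is $\mathcal R$ as a function of the SNR. The total is thus at most $nL\,\mathcal R(\mathrm{SNR})$, and Fano's inequality gives $C_{\rm b}\le\mathcal R$.

For achievability, let $U$ be a Gaussian random codebook, and let the MT ignore the interferers' codebooks. It then sees a memoryless channel with known state and conditionally Gaussian noise, whose mutual information is $n\mathcal R$ per slot. The random coding theorem gives $C_{\rm b}\ge\mathcal R$. □

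## References

[1] J. G. Andrews, F. Baccelli, and R. K. Ganti, "A tractable approach to coverage and rate in cellular networks," *IEEE Trans. Commun.*, vol. 59, 2011.

[2] M. Di Renzo, A. Guidotti, and G. E. Corazza, "Average rate of downlink heterogeneous cellular networks over generalized fading channels: A stochastic geometry approach," *IEEE Trans. Commun.*, vol. 61, 2013. arXiv:1303.0529.

[3] X. Shang, G. Kramer, and B. Chen, "A new outer bound and the noisy-interference sum-rate capacity for Gaussian interference channels," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[4] A. S. Motahari and A. K. Khandani, "Capacity bounds for the Gaussian interference channel," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[5] V. S. Annapureddy and V. V. Veeravalli, "Gaussian interference networks: Sum capacity in the low-interference regime and new outer bounds on the capacity region," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

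[6] E. Abbe and L. Zheng, "A coordinate system for Gaussian networks," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[7] A. Dytso, D. Tuninetti, and N. Devroye, "Interference as noise: Friend or foe?" *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[8] V. R. Cadambe, S. A. Jafar, and C. Wang, "Interference alignment with asymmetric complex signaling: Settling the Høst-Madsen–Nosratinia conjecture," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[9] "A counterexample to the conjectured optimality of Gaussian Han–Kobayashi coding," arXiv:2612.24778, 2026.

[10] P. C. Pinto and M. Z. Win, "Communication in a Poisson field of interferers, Part II: Channel capacity and interference spectrum," *IEEE Trans. Wireless Commun.*, vol. 9, 2010.

[11] G. George, R. K. Mungara, A. Lozano, and M. Haenggi, "Ergodic spectral efficiency in MIMO cellular networks," *IEEE Trans. Wireless Commun.*, vol. 16, 2017.

[12] F. Baccelli, A. El Gamal, and D. N. C. Tse, "Interference networks with point-to-point codes," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

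[13] K. Ball, P. Nayar, and T. Tkocz, "A reverse entropy power inequality for log-concave random vectors," *Studia Math.*, vol. 235, 2016, Proposition 2.

[14] S. Artstein, K. Ball, F. Barthe, and A. Naor, "Solution of Shannon's problem on the monotonicity of entropy," *J. Amer. Math. Soc.*, vol. 17, 2004.

[15] M. Madiman and A. Barron, "Generalized entropy power inequalities and monotonicity properties of information," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[16] M. Madiman and F. Ghassemi, "Combinatorial entropy power inequalities: A preliminary study of the Stam region," *IEEE Trans. Inf. Theory*, vol. 65, 2019. arXiv:1704.01177.

[17] J. Pitman and M. Yor, "The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator," *Ann. Probab.*, vol. 25, 1997.

[18] H. P. Keeler and B. Błaszczyszyn, "SINR in wireless networks and the two-parameter Poisson–Dirichlet process," *IEEE Wireless Commun. Lett.*, vol. 3, 2014.

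[19] H. Rost, "The stopping distributions of a Markov process," *Invent. Math.*, vol. 14, 1971.

[20] B. Błaszczyszyn and H. P. Keeler, "Equivalence and comparison of heterogeneous cellular networks," arXiv:1306.0772, 2013.

[21] G. Last and M. Penrose, *Lectures on the Poisson Process*. Cambridge University Press, 2017.
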